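\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}

\title{The Asymptotic Inverse Eigenvalue Problem\\
and the Maximum Spectral Sums of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a simple graph $G$ of order $n$, let $S_k(G)$ be the sum of its $k$
largest adjacency eigenvalues. The classical upper bounds on $S_k(G)$
rest on the sum and the sum of squares of the eigenvalues. We prove that,
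asymptotically, these two traces are the only restrictions on the
spectrum. Every real list that satisfies the two trace identities of a
$d$-regular graph of order $n$, and whose nontrivial entries are
$o(\min\{d,n-d\})$, is the spectrum of such a graph up to a relative
$\ell_2$-error $o(1)$ in those entries. This holds for sparse and dense
graphs alike. Consequently, the maximum of $S_k(G)$ over graphs of order
$n$ and average degree $d$ is
\[
 (1+o(1))\sqrt{k(n-k)\,d(n-d)/n}
\]
whenever this quantity grows faster than $n$. We also obtain the
asymptotic maxima of the $k$th eigenvalue, of monotone linear
combinations of many eigenvalues, and of the energy at every density,
and we characterize the limiting spectral distributions of regular
graphs with $d,n-d\to\infty$. The proof uses quadratic forms in
characteristic two to turn signed graphs into $0$--$1$ matrices of
prescribed density, and then packs these matrices orthogonally.
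\end{abstract}

\section{Introduction}

Graphs in this paper have neither loops nor multiple edges. The spectrum
of a real symmetric matrix $X$ of order $n$ is the list
$\lambda(X)=(\lambda_1(X),\ldots,\lambda_n(X))$ in nonincreasing order.
For a graph $G$ with adjacency matrix $A(G)$, put
\[
 \lambda_i(G)=\lambda_i(A(G)),\qquad
 S_k(G)=\sum_{i=1}^k\lambda_i(G),\qquad
 \mathcal E(G)=\sum_{i=1}^n|\lambda_i(G)|.
\]
The last quantity is the energy of $G$, and it equals $2\max_kS_k(G)$.
We write $I$ and $J$ for identity and all-ones matrices, $\|\cdot\|$ for
the Euclidean norm of a list or the Frobenius norm of a matrix, and
$\|\cdot\|_\infty$ for the largest modulus of an entry.

How large can $S_k(G)$ be? For $k=2$ the answer is now complete. Kumar,
Liu, Monterde, Pragada and Tait \cite{KumarEtAl} proved the bound $8n/7$
conjectured in \cite{EbrahimiEtAl}, and Huang and Wei \cite{HuangWei}
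found the unique maximizer of every order $n\geq5$; see also Paulin
\cite{Paulin}. For general $k$, Mohar \cite{Mohar} proved that
$S_k(G)\leq\frac12(1+\sqrt k)n$, and that this is asymptotically sharp
when $k$ is large and $n$ is much larger than $k$. Further upper bounds
appear in \cite{DasEtAl,SunMinDas}. Nikiforov \cite{Nikiforov2011} asked
for the maximum as a function of both $n$ and $k$. The same question has
been studied for $\lambda_k(G)$ \cite{Hong,Nikiforov2015,STW} and for
linear combinations of eigenvalues \cite{Nikiforov2006}.

The energy has a parallel history. Koolen and Moulton
\cite{KoolenMoulton} bounded it in terms of the numbers of vertices and
edges. Nikiforov \cite{Nikiforov2007} showed that the resulting bound in
terms of $n$ alone is asymptotically sharp. Nearly extremal $d$-regular
graphs of order at least about $d^2$ were constructed in
\cite{vanDamEtAl,Nikiforov2016}, and Nikiforov
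\cite[Conjecture~4]{Nikiforov2016} conjectured that they exist for
$\sqrt n<d<n$ as well.

The bounds of Mohar and of Koolen and Moulton come from the traces of
$A(G)$ and $A(G)^2$. The constructions that match them come from
particular strongly regular graphs and designs, with special densities
and special eigenvalue multiplicities. One question lies behind all of
these problems: which lists with the correct two traces are close to the
spectrum of a graph? Our main result says that all of them are, provided
that no nontrivial entry is comparable with $\min\{d,n-d\}$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a $\delta>0$ with the following
property. Let $0<d<n$ be integers with $nd$ even, and let
$\mu_1\geq\cdots\geq\mu_n$ be real numbers such that
\begin{equation}\label{eq:traces}
 \mu_1=d,\qquad\sum_{i=1}^n\mu_i=0,\qquad\sum_{i=1}^n\mu_i^2=nd.
\end{equation}
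If $|\mu_i|\leq\delta\min\{d,n-d\}$ for all $i\geq2$, then some
$d$-regular graph $G$ of order $n$ satisfies
\[
 \sum_{i=1}^n\bigl(\lambda_i(G)-\mu_i\bigr)^2
 \leq\varepsilon\sum_{i=2}^n\mu_i^2.
\]
\end{theorem}

The list need not be symmetric, and its entries may be spread over many
orders of magnitude. The smallness hypothesis cannot be omitted; in
fact, $\delta$ must tend to zero with $\varepsilon$. To see this, fix
$k\geq3$ and let $d=n/2$. There are lists satisfying \eqref{eq:traces}
with $\mu_2=\cdots=\mu_k\sim n/(2\sqrt{k-1})$ and all later entries
bounded. They stay at distance $\Omega(n)$ from every graph spectrum,
because $\lambda_k(G)\leq\frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}\,n$ by
\cite{STW}.

Theorem~\ref{thm:main} reduces extremal problems that involve many
eigenvalues to the Cauchy--Schwarz inequality. Throughout the paper, put
\[
 \sigma=\sigma(n,d)=\sqrt{d(n-d)/n}.
\]
Then $\frac12\min\{d,n-d\}\leq\sigma^2\leq\min\{d,n-d\}$.

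\begin{theorem}\label{thm:sums}
Let $n$ and $m$ vary so that $\sigma\to\infty$, where $d=2m/n$. All
maxima below are over the graphs with $n$ vertices and $m$ edges.
\begin{enumerate}
\item[\upshape(i)] If $c_1\geq\cdots\geq c_n$, $\sum_ic_i=0$ and
$\sqrt n\,\|c\|_\infty=o(\sigma\|c\|)$, then
\[
 \max\sum_{i=1}^nc_i\lambda_i(G)=(1+o(1))\,\sigma\sqrt n\,\|c\|.
\]
\item[\upshape(ii)] If $\sigma\sqrt{k(n-k)}/n\to\infty$, then
$\max S_k(G)=(1+o(1))\,\sigma\sqrt{k(n-k)}$.
\item[\upshape(iii)] If in addition $\limsup k/n<1$, then
$\max\lambda_k(G)=(1+o(1))\,\sigma\sqrt{(n-k)/k}$.
\item[\upshape(iv)] $\max\mathcal E(G)=(1+o(1))\,\sigma n$.
\end{enumerate}
When $d$ is an integer, the same formulas hold for the maxima over
$d$-regular graphs.
\end{theorem}

Part (iv) proves Nikiforov's conjecture whenever $n-d\to\infty$. Part
(ii) with $d\sim n/2$, together with the upper bound \eqref{eq:upper}
below, gives
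\[
 \max_{|V(G)|=n}S_k(G)=\Bigl(\frac12+o(1)\Bigr)\sqrt{kn(n-k)}
 \qquad\text{as }\min\{k,n-k\}\to\infty.
\]
We do not determine the exact coefficient of $n$ for a fixed $k$, and
our proof gives no useful rate of convergence.

A further consequence concerns the empirical spectral distribution,
which assigns mass $1/n$ to each eigenvalue. For random regular graphs
of growing degree, its limit is the semicircle law \cite{TranVuWang}.
We determine all possible limits.

\begin{corollary}\label{cor:laws}
Let $n$ and $d$ be integers varying so that $nd$ is even and
$\sigma\to\infty$. A probability measure on $\R$ is the weak limit of
the empirical spectral distributions of $A(G)/\sigma$, for some
$d$-regular graphs $G$ of order $n$, if and only if it has mean zero and
second moment at most one.
\end{corollary}

The proof first treats a fixed dyadic edge density $p$. We cut the
prescribed list into packets, each made of scaled copies of the spectrum
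of a small signed graph with two eigenvalues. The main new step,
Proposition~\ref{prop:key}, replaces the edges of an arbitrary signed
graph by blocks with entries $-p$ and $1-p$, in such a way that its
nonzero eigenvalues are only scaled and repeated. We then place these
block matrices on disjoint pairs of vertices and on orthogonal
subspaces. Disjoint unions and a degree correction give all other
degrees.

Several ingredients are classical. Attaching orthogonal functions to
the blocks of a design goes back to Goethals and Seidel
\cite{GoethalsSeidel} and Wallis \cite{Wallis}; it also underlies
\cite{FonDerFlaass,FickusEtAl}. Quadratic forms with nonsingular
differences were used by Cameron and Seidel \cite{CameronSeidel} to
build linked symmetric designs.

Section~\ref{sec:basic} gathers the perturbation and packing tools and
the signed graphs that we need. Section~\ref{sec:technical} contains the
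block construction and the proofs of the results stated above.

\section{Basic results and packing tools}
\label{sec:basic}

For finite real lists $\alpha$ and $\beta$, let $\rho(\alpha,\beta)$ be
the least Euclidean distance between two vectors obtained from them by
appending zeros and permuting entries. This distance satisfies the
triangle inequality. Writing $\cup$ for concatenation, we have
\begin{equation}\label{eq:union}
 \rho(\alpha\cup\alpha',\beta\cup\beta')^2
 \leq\rho(\alpha,\beta)^2+\rho(\alpha',\beta')^2.
\end{equation}
The \emph{mass} of a list $\alpha$ is $\|\alpha\|^2$.

\begin{lemma}\label{lem:distance}
Real symmetric matrices $X,Y$ of equal order satisfy
$\rho(\lambda(X),\lambda(Y))\leq\|X-Y\|$. Nonincreasing lists
$\alpha,\beta$ of equal length satisfy
$\|\alpha-\beta\|\leq2\rho(\alpha,\beta)$.
\end{lemma}

\begin{proof}
The first assertion follows from the Hoffman--Wielandt inequality
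$\|\lambda(X)-\lambda(Y)\|\leq\|X-Y\|$ \cite{HoffmanWielandt}. The map
$x\mapsto x^+=\max\{x,0\}$ is $1$-Lipschitz and fixes zero, so
$\rho(\alpha^+,\beta^+)\leq\rho(\alpha,\beta)$. By the rearrangement
inequality, $\rho(\alpha^+,\beta^+)=\|\alpha^+-\beta^+\|$. The same
holds for the negative parts, and the second assertion follows.
\end{proof}

\begin{lemma}\label{lem:regularize}
Let $0\leq d<n$ be integers with $nd$ even. A graph $G$ of order $n$ can
be made $d$-regular by changing at most $3\sum_v|\deg v-d|$ pairs of
vertices.
\end{lemma}

\begin{proof}
Denote the initial value of the sum by $D$. Adding or deleting at most
$D/2$ edges gives a graph with $nd/2$ edges for which the sum is at most
$2D$. While the graph is not regular, choose $u,v$ with
$\deg u>d>\deg v$. Some neighbor $w\ne v$ of $u$ is not adjacent to $v$.
Replacing $uw$ by $vw$ changes two pairs and lowers the sum by two.
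\end{proof}

We use three theorems on designs and packings. They are due to Wilson
\cite{Wilson}, to Chowla, Erd\H{o}s and Straus \cite{CES}, and to
Pippenger (see \cite{PippengerSpencer}), respectively.

\begin{theorem}\label{thm:designs}\leavevmode
\begin{enumerate}
\item[\upshape(a)] Let $F$ be a regular graph with $e\geq1$ edges. For
all sufficiently large $R\equiv1\pmod{2e}$, the edges of $K_R$ can be
partitioned into copies of $F$.
\item[\upshape(b)] Fix $R$. For all sufficiently large $r$, there are
$r^2$ words in $\{1,\ldots,r\}^{R+1}$ such that, in any two coordinates,
each ordered pair of symbols occurs exactly once.
\item[\upshape(c)] Fix $r\geq2$. In a sequence of $r$-uniform
$D$-regular hypergraphs in which any two vertices lie in $o(D)$ common
edges, there are matchings covering a proportion $1-o(1)$ of the
vertices.
\end{enumerate}
\end{theorem}

A \emph{binary space} is a finite vector space $U$ over $\F_2$. Its
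characters are the homomorphisms $U\to\{\pm1\}$. Every real function on
$U$ has a unique expansion $f=\sum_\chi\widehat f(\chi)\chi$ in
characters.

\begin{lemma}\label{lem:tiles}
Fix a nonempty set $\Sigma$ of nontrivial characters of a binary space
$U$, and let $W$ be a binary space of size $h\to\infty$. There are
$(1-o(1))h/|\Sigma|$ surjective linear maps $\pi:W\to U$ such that the
sets $\{\chi\circ\pi:\chi\in\Sigma\}$ are pairwise disjoint.
\end{lemma}

\begin{proof}
As $\pi$ ranges over all surjections, these sets form a
$|\Sigma|$-uniform hypergraph on the $h-1$ nontrivial characters of $W$.
It is invariant under $\mathrm{GL}(W)$, which acts $2$-transitively on
these characters. Hence it is regular, say of degree $D$, and any two
vertices lie in $D(|\Sigma|-1)/(h-2)$ common edges. The case
$|\Sigma|=1$ is immediate. Otherwise apply
Theorem~\ref{thm:designs}(c).
\end{proof}

A \emph{signed adjacency matrix} is a symmetric matrix with zero
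diagonal and entries in $\{0,1,-1\}$. The following ones are the
additive compounds of complete graphs.

\begin{lemma}\label{lem:johnson}
For all positive integers $a$ and $b$, there is a signed adjacency
matrix $Q_{a,b}$ of order $\binom{a+b}{b}$ with $ab$ nonzero entries in
each row, all of whose eigenvalues lie in $\{a,-b\}$.
\end{lemma}

\begin{proof}
Let $T=J-I$ have order $a+b$. Let $Q_{a,b}$ be the matrix, in the
standard basis of $\bigwedge^b\R^{a+b}$, of the map
\[
 \mathbf x_1\wedge\cdots\wedge\mathbf x_b\longmapsto
 \sum_{i=1}^b\mathbf x_1\wedge\cdots\wedge T\mathbf x_i
 \wedge\cdots\wedge\mathbf x_b.
\]
It is symmetric. Its entry at two $b$-subsets is $\pm1$ if they share
exactly $b-1$ elements, and zero otherwise. Its eigenvalues are the sums
of $b$ entries of the list $\lambda(T)=(a+b-1,-1,\ldots,-1)$, and each
such sum is $a$ or $-b$.
\end{proof}

\section{Technical constructions and proof of the main theorem}
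\label{sec:technical}

We begin with two lemmas that control the moduli and the signs of the
Fourier coefficients of a Boolean function. A \emph{power of two} may
have a negative exponent. A number is \emph{dyadic} if it is an integer
times a power of two.

\begin{lemma}\label{lem:boolean}
For every dyadic $p\in[0,1]$, there are a binary space $\Gamma$ and a
function $f:\Gamma\to\{0,1\}$ of mean $p$ such that $|\widehat f(t)|$ is
zero or a power of two for every nontrivial character $t$.
\end{lemma}

\begin{proof}
For $p\in\{0,1\}$, take a constant function. Otherwise $p=j/2^e$ with
$j$ odd and $e\geq1$. By induction on the denominator, there are
suitable functions $f_\pm$ on spaces $\Gamma_\pm$ with means
$p\pm2^{-e}$. On $\F_2\times\Gamma_+\times\Gamma_-$, put
\[
 f(z_0,z_+,z_-)=\frac{1+\zeta}2f_+(z_+)+\frac{1-\zeta}2f_-(z_-),
 \qquad\zeta=(-1)^{z_0}.
\]
The mean is $p$, and the coefficient of $\zeta$ is $2^{-e}$. Every other
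nonzero coefficient is $\pm\frac12$ times the coefficient of $f_+$ or
$f_-$ at a nontrivial character.
\end{proof}

\begin{lemma}\label{lem:forms}
Let $\tau_{ij}=\tau_{ji}\in\{\pm1\}$ for distinct
$i,j\in\{1,\ldots,N\}$, and let $q>N2^N$ be a power of two. There are
maps $\phi_i,\psi_{ij}:\F_q^2\to\F_q$ such that
\begin{equation}\label{eq:gauss}
 \omega(\psi_{ij}(u))=\frac{\tau_{ij}}q\sum_{\xi\in\F_q^2}
 \omega(\phi_i(\xi))\,\omega(\phi_j(\xi))\,\omega(\xi\cdot u)
\end{equation}
for all $i\ne j$, all $u\in\F_q^2$, and all nontrivial additive
characters $\omega$ of $\F_q$.
\end{lemma}

\begin{proof}
Let $\Tr:\F_q\to\F_2$ be the trace. We first choose distinct
$x_1,\ldots,x_N$ and elements $y_1,\ldots,y_N$ of $\F_q$ such that
\begin{equation}\label{eq:arf}
 (-1)^{\Tr((y_i+y_j)/(x_i+x_j))}=\tau_{ij}\qquad(i\ne j).
\end{equation}
Suppose that $x_i,y_i$ have been chosen for $i<j$. For each nonempty
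$P\subseteq\{1,\ldots,j-1\}$, the rational function
$\sum_{i\in P}1/(x+x_i)$ is nonzero and has fewer than $N$ zeros. Since
$q>N2^N$, we can choose a new element $x_j$ for which the elements
$1/(x_i+x_j)$, $i<j$, are linearly independent over $\F_2$. The trace
form is nondegenerate, so the functionals $y\mapsto\Tr(y/(x_i+x_j))$ are
also independent. Hence some $y_j$ satisfies \eqref{eq:arf} for all
$i<j$.

Put $\phi_i(\xi)=x_i(\xi_1\xi_2+\xi_2^2)+y_i\xi_1^2$. Fix $i\ne j$, and
write $\phi=\phi_i+\phi_j$, $x=x_i+x_j$ and $y=y_i+y_j$. Squaring
permutes $\F_q$. Thus the sum of $\omega\circ\phi$ over the nonzero
points of a line through the origin is $q-1$ if $\phi$ vanishes on that
line, and $-1$ otherwise. Among the $q+1$ lines, $\phi$ vanishes exactly
on those spanned by a vector $(1,z)$ with $z^2+z=y/x$. There are two
such lines if $\Tr(y/x)=0$, and none otherwise. Therefore
\[
 \sum_{\xi\in\F_q^2}\omega(\phi(\xi))=\tau_{ij}\,q.
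\]
Finally, the vector $w=(u_2/x,u_1/x)$ satisfies
$\phi(\xi)+\xi\cdot u=\phi(\xi+w)+\phi(w)$. So \eqref{eq:gauss} holds
with $\psi_{ij}(u)=\phi(w)$.
\end{proof}

We combine one copy of Lemma~\ref{lem:forms} for each Fourier
coefficient of $f$. Each copy acts on all nontrivial coefficients except
its own, so we can adjust the modulus and the sign of each coefficient
separately.

\begin{proposition}\label{prop:key}
Let $p\in(0,1)$ be dyadic, and let $Q$ be a signed adjacency matrix of
order $N\geq2$. There are a binary space $U$, a set $\Sigma$ of
nontrivial characters of $U$, a power of two $\gamma$ with
$\gamma^2|\Sigma|=p(1-p)$, and signs $e_i(\chi)\in\{\pm1\}$ such that
\[
 \gamma\,Q_{ij}\sum_{\chi\in\Sigma}e_i(\chi)e_j(\chi)\chi(u)
 \in\{-p,1-p\}
\]
whenever $Q_{ij}\ne0$ and $u\in U$.
\end{proposition}

\begin{proof}
Replacing off-diagonal zeros by ones, we may assume that $Q_{ij}=\pm1$
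for all $i\ne j$. Take $f$ and $\Gamma$ from Lemma~\ref{lem:boolean}.
Let $T$ be the set of nontrivial characters $t$ with
$\widehat f(t)\ne0$, and let $T^*=T\cup\{1\}$. Choose a power of two
$q>\max\{N2^N,|\Gamma|\}$, and put
\[
 q_t=\frac q{|\widehat f(t)|},\quad
 \tau^t_{ij}=Q_{ij}\sgn\widehat f(t)\quad(t\in T),\qquad
 q_1=q,\quad\tau^1_{ij}=\prod_{t\in T}\tau^t_{ij}.
\]
Let $\gamma=q/\prod_{s\in T^*}q_s$. Since
$\prod_{s\in T^*}\tau^s_{ij}=1$, every $t\in T$ satisfies
\begin{equation}\label{eq:equalize}
 \widehat f(t)\prod_{s\in T^*\setminus\{t\}}\frac{\tau^s_{ij}}{q_s}
 =\frac{\widehat f(t)\,\tau^t_{ij}\,q_t}{\prod_{s\in T^*}q_s}
 =\gamma\,Q_{ij}.
\end{equation}

For each $s\in T^*$, apply Lemma~\ref{lem:forms} to $\tau^s$ and $q_s$
to obtain $\phi^s_i$ and $\psi^s_{ij}$. Choose a surjective additive map
$L_s:\F_{q_s}\to\ker s\subseteq\Gamma$. For $t\in T$, the character
$t\circ L_s$ is trivial exactly when $\ker s\subseteq\ker t$, that is,
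when $s=t$. On the binary space
$U=\Gamma\times\prod_{s\in T^*}\F_{q_s}^2$, define
\[
 F_{ij}\bigl(z,(u_s)\bigr)
 =f\Bigl(z+\sum_{s\in T^*}L_s\psi^s_{ij}(u_s)\Bigr).
\]
This function takes values in $\{0,1\}$, and
\[
 F_{ij}\bigl(z,(u_s)\bigr)-p=\sum_{t\in T}\widehat f(t)\,t(z)
 \prod_{s\ne t}t\bigl(L_s\psi^s_{ij}(u_s)\bigr).
\]
Expand each factor by \eqref{eq:gauss} with $\omega=t\circ L_s$. For
$t\in T$ and $(\xi_s)\in\prod_{s\ne t}\F_{q_s}^2$, the resulting term
involves the character and the signs
\[
 \chi\bigl(z,(u_s)\bigr)=t(z)\prod_{s\ne t}
 t\bigl(L_s(\xi_s\cdot u_s)\bigr),\qquad
 e_i(\chi)=\prod_{s\ne t}t\bigl(L_s\phi^s_i(\xi_s)\bigr).
\]
These characters are nontrivial and pairwise distinct, and they do not
depend on $i,j$. Let $\Sigma$ be the set of them. By
\eqref{eq:equalize},
\[
 F_{ij}-p=\gamma\,Q_{ij}\sum_{\chi\in\Sigma}e_i(\chi)e_j(\chi)\chi.
\]
In particular, $F_{ij}$ has mean $p$ and variance $p(1-p)$. Parseval's
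identity now gives $\gamma^2|\Sigma|=p(1-p)$.
\end{proof}

We next assemble such blocks into one matrix. Fix a dyadic $p\in(0,1)$,
put $\kappa=p(1-p)$, and let $\mathcal Q$ be a finite family of signed
adjacency matrices. Applying Proposition~\ref{prop:key} to their direct
sum gives one triple $U,\Sigma,\gamma$ that serves for all of them. Let
$W$ be a binary space of size $h$, and put $g=\gamma h$. Fix a family of
maps $W\to U$ as in Lemma~\ref{lem:tiles}, and call them \emph{tiles}.

Let $H$ be a graph. A \emph{placement} of $Q\in\mathcal Q$ with
\emph{width} $x$ consists of pairwise disjoint $x$-subsets $P_i$ of
$V(H)$, one for each index $i$ of $Q$, such that $P_i$ is completely
joined to $P_j$ whenever $Q_{ij}\ne0$. We call the $P_i$ its
\emph{cells}, and say that it \emph{uses} the edges just described. Its
\emph{packet} is the list formed by $|\Sigma|$ copies of $\lambda(gxQ)$.
The placement uses $x^2\|Q\|^2/2$ edges, so
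\begin{equation}\label{eq:mass}
 \text{mass of the packet}=|\Sigma|g^2x^2\|Q\|^2
 =2\kappa h^2\cdot(\text{number of edges used}).
\end{equation}

\begin{lemma}\label{lem:assembly}
Consider a family of placements in $H$, no two of which use the same
edge. Suppose that every cell of every placement is given a tile, and
that intersecting cells of different placements receive different tiles.
Let $\beta$ be the concatenation of the packets. Then there is a
symmetric matrix $X$ indexed by $V(H)\times W$, with zero diagonal and
entries in $\{0,-p,1-p\}$, such that $\rho(\lambda(X),\beta)=0$ and $X$
has exactly $\|\beta\|^2/\kappa$ nonzero entries.
\end{lemma}

\begin{proof}
For a cell $P_i$ of size $x$ with tile $\pi_i$, and for $\chi\in\Sigma$,
put
\[
 \mathbf v_{i,\chi}=(xh)^{-1/2}\,e_i(\chi)\,
 \mathbf 1_{P_i}\otimes(\chi\circ\pi_i).
\]
Taken over all placements, these unit vectors are orthonormal, because
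any two of them have disjoint supports or involve distinct characters of
$W$. Let $X$ be the sum, over all placements, of the matrices
\[
 gx\sum_{\chi\in\Sigma}\sum_{i,j}Q_{ij}\,
 \mathbf v_{i,\chi}\mathbf v_{j,\chi}^{\mathsf T}.
\]
By orthonormality, $\lambda(X)$ and $\beta$ agree up to zeros.

For $y\in P_i$ and $y'\in P_j$, the entry of the displayed matrix at
$((y,w),(y',w'))$ is
\[
 \gamma\,Q_{ij}\sum_{\chi\in\Sigma}
 e_i(\chi)e_j(\chi)\chi(\pi_iw+\pi_jw').
\]
By Proposition~\ref{prop:key}, the entries of that matrix lie in
$\{-p,1-p\}$ when the placement uses $yy'$, and they are zero otherwise.
No edge is used twice, so $X$ has the required entries. The number of
nonzero entries is $2h^2$ times the number of used edges, which equals
$\|\beta\|^2/\kappa$ by \eqref{eq:mass}.
\end{proof}

We can now treat a fixed dyadic density. Asymptotic notation below
refers to a sequence of lists whose lengths $n$ tend to infinity.

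\begin{proposition}\label{prop:dense}
Fix a dyadic $p\in(0,1)$, and let $\mu\in\R^n$ satisfy
\[
 \|\mu\|_\infty=o(n),\qquad\sum_i\mu_i=o(n^{3/2}),\qquad
 \|\mu\|^2=(\kappa+o(1))n^2.
\]
Then there are graphs $G$ of order $n$ with
\[
 \rho\bigl(\lambda(A(G)-pJ),\mu\bigr)=o(n),\qquad
 \sum_v|\deg v-pn|=o(n^2).
\]
\end{proposition}

\begin{proof}
The first conclusion implies that $A(G)-pJ$ has operator norm $o(n)$.
Applying this matrix to the all-ones vector and using the
Cauchy--Schwarz inequality then gives the second. For the first, fix
$0<\eta<1/10$. It suffices to show that every subsequence has a further
subsequence along which the distance can be made $O(\eta^{1/4})n$. In
bounds of the form $O(\eta^c)$, the implied constant depends only on
$p$. We assume throughout that $n$ is large.

\medskip\noindent\emph{Step 1: choice of parameters.}
Pass to a subsequence along which
$n^{-2}\sum_{|\mu_i|\leq C\sqrt n}\mu_i^2$ converges for every positive
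integer $C$. The limits are bounded and nondecreasing in $C$. Hence
there are a positive integer $C$ and numbers $C_n\to\infty$, with
$C_n\leq\sqrt n$, such that the entries satisfying
$C\sqrt n<|\mu_i|\leq C_n\sqrt n$ have mass at most $\eta n^2$. Discard
these entries. Call an entry \emph{small} if $|\mu_i|\leq C\sqrt n$, and
\emph{large} if $|\mu_i|>C_n\sqrt n$. The moduli of the discarded
entries sum to at most $\eta n^{3/2}/C$, and those of the large entries
to at most $n^{3/2}/C_n$. Therefore
\begin{equation}\label{eq:small-sum}
 \Bigl|\sum_{\mu_i\text{ small}}\mu_i\Bigr|\leq2\eta n^{3/2}/C.
\end{equation}

Choose the following constants, in this order.
\begin{itemize}
\item Put $L=\lceil2C^2/\eta\rceil$.
\item By Theorem~\ref{thm:designs}(a), choose $R\geq10/\eta$ such that,
for each $a,b\leq L$, the graph $K_R$ decomposes into copies of the
support graph of $Q_{a,b}$.
\item Let $\mathcal Q$ consist of these matrices $Q_{a,b}$ and the two
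matrices $\pm(J-I)$ of order $R$. This fixes $U$, $\Sigma$ and $\gamma$.
\item Choose an integer $q\geq1/\eta$ such that
Theorem~\ref{thm:designs}(b) applies to all $r\geq q$.
\item Choose an integer $s\geq2C^2(L^2+q^2)/\eta^3$.
\end{itemize}

The remaining parameters depend on $n$. Let $g$ be the power of two with
$\eta\sqrt n/(2C)<g\leq\eta\sqrt n/C$, and let $W$ have size
$h=g/\gamma$. Put $j_n=\lfloor\log_q\sqrt{n/C_n}\rfloor$ and
\[
 \mathcal L=\{srq^j:\ q\leq r<q^2,\ 0\leq j\leq j_n\},
\]
where $r$ and $j$ are integers. Let $M$ be the largest multiple of
$s\,(q^2)!\,q^{j_n}$ with $RMh\leq n$. Since $h=\Theta(\sqrt n)$ and
$q^{j_n}=o(\sqrt n)$,
\begin{equation}\label{eq:sizes}
 RMh=(1-o(1))n,\qquad\sum_{\ell\in\mathcal L}\ell=o(h).
\end{equation}
Moreover, $n\leq4C^2\gamma^2h^2/\eta^2$ and
$4\gamma^2|\Sigma|=4\kappa\leq1$, so
\begin{equation}\label{eq:RM}
 RM\leq\frac nh\leq\frac{C^2}{\eta^2}\cdot\frac h{|\Sigma|}.
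\end{equation}

\medskip\noindent\emph{Step 2: cutting the list into packets.}
Round each small entry towards zero to a multiple of $g$. The results
have modulus at most $Lg$, the squared errors sum to at most
$\eta^2n^2$, and the sum in \eqref{eq:small-sum} changes by at most
$\eta n^{3/2}/C$. A \emph{small packet of type $(a,b)$} is the packet of
$Q_{a,b}$ with width one, where $a,b\leq L$. It has bounded length, and
its entries are $ag$ and $-bg$. Remove small packets from the rounded
list for as long as possible. At the end, either the positive or the
negative entries that remain are bounded in number. Hence the moduli of
all remaining entries sum to at most $(3\eta+o(1))n^{3/2}/C$, and their
mass is at most $(3\eta+o(1))n^2$. Discard them.

Of the packets of each type $(a,b)$, keep a proportion $1-\eta$, rounded
down, and let $N_{ab}$ be the number kept. Then
\begin{equation}\label{eq:dimension}
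 |\Sigma|\sum_{a,b\leq L}N_{ab}\binom{a+b}b\leq(1-\eta)n.
\end{equation}

For the large entries, consider the levels $g(R-1)M/\ell$ with
$\ell\in\mathcal L$. The largest level is $\Theta(n)$, the smallest is
$\Theta(\sqrt{nC_n})=o(C_n\sqrt n)$, and consecutive levels have ratio
at most $1+1/q\leq1+\eta$. We can therefore replace each large $\mu_i$
by a number of the same sign whose modulus is a level between
$(1-2\eta)|\mu_i|$ and $(1-\eta)|\mu_i|$. Arrange equal values in groups
of size $|\Sigma|$, and discard the incomplete groups. The levels lie in
at most $q^2$ geometric progressions of ratio $q$, so the discarded mass
is $O(\|\mu\|_\infty^2)=o(n^2)$.

Enlarge a group with value $\pm g(R-1)M/\ell$ to the packet of
$\pm(J-I)$ with width $M/\ell$. This adds $(R-1)|\Sigma|$ entries equal
to $\mp gM/\ell$ and multiplies the mass of the group by $R/(R-1)$. If
$\ell=srq^j$, call the result a \emph{large packet of type $r$ and order
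$\ell$}.

Let $\beta$ be the concatenation of all the packets that have been kept.
The preceding estimates give
\begin{equation}\label{eq:beta}
 \rho(\beta,\mu)^2=O(\eta)n^2,\qquad
 \|\beta\|^2\leq(1-\eta)\frac R{R-1}\|\mu\|^2.
\end{equation}

\medskip\noindent\emph{Step 3: edge-disjoint placements.}
Let $H$ be the complete $R$-partite graph whose parts are copies of
$\{1,\ldots,M\}$. For $\ell\mid M$, divide each part into $\ell$ equal
intervals. A \emph{box of order $\ell$} is the subgraph induced by one
such interval from each part. Suppose that $r\geq q$ and
$\ell r\mid M$. The first $R$ coordinates of the words in
Theorem~\ref{thm:designs}(b) split the edges of a box of order $\ell$
into $r^2$ boxes of order $\ell r$. The last coordinate sorts these into
$r$ \emph{parallel classes}, each covering every vertex of the original
box exactly once.

Define the \emph{share} of a type to be the number of edges needed to
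place all its packets, divided by $|E(H)|=\binom R2M^2$. By
\eqref{eq:mass}, \eqref{eq:sizes} and \eqref{eq:beta}, the shares sum to
\[
 \frac{\|\beta\|^2}{\kappa R(R-1)M^2h^2}
 \leq(1-\eta+o(1))\Bigl(\frac R{R-1}\Bigr)^2\leq1-\frac\eta2.
\]
Split $H$ into $s$ parallel classes of boxes of order $s$. There are at
most $L^2+q^2\leq\eta s/2$ types. We can therefore allot
$\lceil ws\rceil$ classes to each type of share $w$, using no class
twice. Each type then has at least as many edges as it needs.

For a large type $r$, split its boxes into boxes of order $sr$. For
$j=0,\ldots,j_n$ in turn, use one box of order $srq^j$ as the placement
for each packet of that order, and, if $j<j_n$, split the unused boxes
into boxes of order $srq^{j+1}$. The unused boxes always contain at
least as many edges as the remaining packets need, so all packets are
placed.

For a small type $(a,b)$, split its boxes into boxes of order $M$, which
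are copies of $K_R$. Decompose each of these into copies of the support
graph of $Q_{a,b}$, and use $N_{ab}$ of the copies as placements.

\medskip\noindent\emph{Step 4: assigning tiles.}
Consider a small type $(a,b)$ of share $w$. By definition,
\[
 wR(R-1)M^2=N_{ab}\binom{a+b}b\,ab.
\]
Every vertex of $H$ meets
$\lceil ws\rceil(R-1)M/s\leq w(R-1)M+RM/s$ edges allotted to this type.
Each placement of this type through the vertex uses $ab$ of them. So the
number of such placements is at most
\[
 \frac{N_{ab}}{RM}\binom{a+b}b+\frac{RM}s.
\]
Sum over $(a,b)$, and use \eqref{eq:sizes}--\eqref{eq:dimension} and the
choice of $s$. The number of placements of small packets through any one
vertex is at most
\[
 \frac{(1-\eta)n}{|\Sigma|RM}+\frac{L^2RM}s
 \leq\Bigl(1-\frac\eta2+o(1)\Bigr)\frac h{|\Sigma|}.
\]
Reserve this many tiles for the small packets. Their cells are single
vertices, so the cells at any one vertex can be given distinct tiles.

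For each $\ell\in\mathcal L$, reserve $\ell$ further tiles. Two cells of
placements of order $\ell$ are equal or disjoint, and an interval lies
in at most $\ell$ edge-disjoint boxes of order $\ell$. Thus these $\ell$
tiles suffice for the large packets of order $\ell$. By
\eqref{eq:sizes} and Lemma~\ref{lem:tiles}, there are enough tiles for
all the reservations.

Lemma~\ref{lem:assembly} now gives a matrix $X$. Extend it to order $n$
by zero rows and columns, and let $G$ be the graph whose edges are the
positions where $X$ equals $1-p$. Then $A(G)-pJ$ and $X$ differ only at
the zero entries of $X$. By \eqref{eq:beta},
$\|\beta\|\geq\|\mu\|-O(\eta^{1/2})n$, so
\[
 \|A(G)-pJ-X\|^2\leq n^2-\|\beta\|^2/\kappa=O(\eta^{1/2})n^2.
\]
Lemma~\ref{lem:distance} and \eqref{eq:beta} give
$\rho(\lambda(A(G)-pJ),\mu)=O(\eta^{1/4})n$, as required.
\end{proof}

We now pass to arbitrary degrees. For a graph $G$ of order $n$ and
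average degree $d$, put
\[
 Y(G)=A(G)-\frac dnJ,\qquad\text{so that}\qquad\|Y(G)\|^2=n\sigma^2.
\]
If $G$ is regular, then the eigenvalues of $Y(G)$ are
$0,\lambda_2(G),\ldots,\lambda_n(G)$. The next statement is a form of
Theorem~\ref{thm:main} in which the trace identities need hold only
approximately.

\begin{theorem}\label{thm:flexible}
Let $0<d<n$ be integers varying so that $nd$ is even and
$\sigma\to\infty$. Let $\mu\in\R^n$ satisfy
\begin{equation}\label{eq:flexible}
 \|\mu\|_\infty=o(\sigma^2),\qquad\sum_i\mu_i=o(n\sigma),\qquad
 \|\mu\|^2=(1+o(1))n\sigma^2.
\end{equation}
Then there are $d$-regular graphs $G$ of order $n$ with
$\rho(\lambda(Y(G)),\mu)=o(\sigma\sqrt n)$.
\end{theorem}

\begin{proof}
We have $\|Y(\overline G)+Y(G)\|=\|I-J/n\|\leq\sqrt n$ and
$\sigma(n,n-1-d)\sim\sigma$. Replacing $(d,\mu)$ by $(n-1-d,-\mu)$ if
necessary, we may assume that $d\leq n/2$. Passing to subsequences, we
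may also assume that $d/n\to p_0\in[0,\frac12]$.

Suppose that $p_0>0$. In this case the implied constants depend only on
$p_0$. Fix a small $\eta>0$ and a dyadic $p$ with $|p-p_0|\leq\eta$.
Apply Proposition~\ref{prop:dense} to $\theta\mu$, where
\[
 \theta=\sqrt{\frac{p(1-p)}{p_0(1-p_0)}}=1+O(\eta).
\]
The resulting graph $G_0$ has $\sum_v|\deg v-d|\leq(\eta+o(1))n^2$. By
Lemma~\ref{lem:regularize}, some $d$-regular graph $G$ satisfies
$\|Y(G)-(A(G_0)-pJ)\|=O(\sqrt\eta)n$. Hence
$\rho(\lambda(Y(G)),\mu)=O(\sqrt\eta)n$. Since $\eta$ is arbitrary, this
case is complete.

Now suppose that $p_0=0$, so that $\sigma^2\sim d\to\infty$. Fix a
dyadic $p\in(0,\frac14]$, and put $N=d/p$ and $t=\lfloor n/N\rfloor$.
Then $t\to\infty$. Sort $\mu$, and for $1\leq j\leq t$ let $\mu^{(j)}$
consist of the entries whose index is congruent to $j$ modulo $t$. For a
monotone list $y$, the sums over two residue classes differ by at most
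$3\|y\|_\infty$, by telescoping. Apply this to $\mu$ and to the squares
of its positive and negative parts. Uniformly in $j$, the list
$\mu^{(j)}$ has length $(1+o(1))N$, entries $o(N)$, sum $o(N^{3/2})$,
and mass
\[
 (1+o(1))\frac{nd}t+o(d^2)=(p+o(1))N^2.
\]
Apply Proposition~\ref{prop:dense} to $\sqrt{1-p}\,\mu^{(j)}$ to obtain
a graph $G_j$. The conclusions hold uniformly in $j$, as one sees by
applying the proposition to a worst index. In particular,
\[
 \rho\bigl(\lambda(A(G_j)),\mu^{(j)}\bigr)
 \leq pN+\bigl(1-\sqrt{1-p}\bigr)\|\mu^{(j)}\|+o(N)\leq2pN=2d.
\]
Let $G_0$ be the disjoint union of the $G_j$. By \eqref{eq:union},
\[
 \rho\bigl(\lambda(A(G_0)),\mu\bigr)\leq2d\sqrt t\leq2\sqrt{pnd}.
\]
Moreover, $\sum_v|\deg v-d|=o(tN^2)=o(nd)$ in $G_0$.
Lemma~\ref{lem:regularize} gives a $d$-regular graph $G$ with
$\|A(G)-A(G_0)\|=o(\sqrt{nd})$, and
$\|A(G)-Y(G)\|=d=o(\sqrt{nd})$. Thus
\[
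 \rho(\lambda(Y(G)),\mu)\leq(2\sqrt p+o(1))\sqrt{nd}.
\]
Since $p$ can be arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:main}}]
Suppose that the assertion fails for some $\varepsilon$, and take a
sequence of counterexamples with $\delta\to0$. The list
$\mu'=(0,\mu_2,\ldots,\mu_n)$ has sum $-d$ and mass $n\sigma^2$. Hence
$\sigma\leq\|\mu'\|_\infty\leq2\delta\sigma^2$, so $\sigma\to\infty$ and
$\mu'$ satisfies \eqref{eq:flexible}. Let $G$ be given by
Theorem~\ref{thm:flexible}. Since $\rho$ ignores zeros and
$\lambda_1(G)=d=\mu_1$, Lemma~\ref{lem:distance} gives
\[
 \sum_{i=1}^n(\lambda_i(G)-\mu_i)^2
 \leq4\rho(\lambda(Y(G)),\mu')^2=o(n\sigma^2).
\]
This is a contradiction, because $\sum_{i\geq2}\mu_i^2=n\sigma^2$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:sums}}]
The matrix $\frac dnJ$ is positive semidefinite with trace $d$. So, for
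every graph $G$, the numbers $\lambda_i(G)-\lambda_i(Y(G))$ are
nonnegative and sum to $d$. For every $c\in\R^n$, it follows that
\begin{equation}\label{eq:upper}
 \Bigl|\sum_ic_i\lambda_i(G)-\sum_ic_i\lambda_i(Y(G))\Bigr|
 \leq n\|c\|_\infty,\qquad
 \sum_ic_i\lambda_i(G)\leq\sigma\sqrt n\,\|c\|+n\|c\|_\infty.
\end{equation}

Next, let $\mu$ be a nonincreasing list satisfying \eqref{eq:flexible},
where $d=2m/n$ need not be an integer. Then some graph $G$ with $m$
edges, regular if $d$ is an integer, satisfies
\begin{equation}\label{eq:realize}
 \|\lambda(Y(G))-\mu\|=o(\sigma\sqrt n).
\end{equation}
For integral $d$, this follows from Theorem~\ref{thm:flexible} and
Lemma~\ref{lem:distance}. Otherwise, use an even degree within one of
$d$, and then add or delete at most $n$ edges. This changes $Y(G)$ by
$O(\sqrt n)$ in norm.

In (i), the hypothesis says that
$n\|c\|_\infty=o(\sigma\sqrt n\,\|c\|)$. The list
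$\mu=\sigma\sqrt n\,c/\|c\|$ satisfies \eqref{eq:flexible}, so (i)
follows from \eqref{eq:upper} and \eqref{eq:realize}.

For (ii), take $c_i=1-k/n$ for $i\leq k$ and $c_i=-k/n$ for $i>k$. Then
$\sum_ic_i\lambda_i(G)=S_k(G)$, $\|c\|_\infty\leq1$ and
$n\|c\|^2=k(n-k)$, so (i) applies.

The upper bound in (iii) follows from $\lambda_k(G)\leq S_k(G)/k$. For
the lower bound, note that $k\to\infty$, since $\sigma^2\leq n/4$. Fix a
small $\eta>0$, put $k'=\lceil(1+\eta)k\rceil$, and take the graph
constructed for (ii) with $k'$ in place of $k$. The first $k'$ entries
of the prescribed list equal
\[
 a=\sigma\sqrt{(n-k')/k'}\geq(1-O(\eta))\,\sigma\sqrt{(n-k)/k}.
\]
If $\lambda_k(Y(G))<a$, then \eqref{eq:realize} gives
$(k'-k)(a-\lambda_k(Y(G)))^2=o(n\sigma^2)$. On the other hand,
$(k'-k)a^2=\Omega(n\sigma^2)$ for fixed $\eta$. Thus
$\lambda_k(G)\geq\lambda_k(Y(G))\geq(1-o(1))a$. Letting $\eta\to0$
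proves (iii).

Finally, \eqref{eq:upper} with $c_i=\sgn\lambda_i(G)$ gives
$\mathcal E(G)\leq\sigma n+n$. The inequality
$\mathcal E(G)\geq2S_{\lfloor n/2\rfloor}(G)$ and part (ii) give the
matching lower bound. This proves (iv).
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Corollary~\ref{cor:laws}}]
For regular $G$, the spectra of $A(G)$ and $Y(G)$ differ in one entry,
so we may work with $Y(G)/\sigma$. Its empirical spectral distribution
has second moment one and mean $-d/(n\sigma)\to0$. By Fatou's lemma and
uniform integrability, every weak limit has second moment at most one
and mean zero.

Conversely, let $\nu$ have mean zero and second moment $\theta\leq1$.
Put $j=\lceil n/\sigma\rceil=o(n)$. Truncate $\nu$ at a height that
tends to infinity sufficiently slowly, and take equally spaced
quantiles. This gives lists of length $n-2j$ with entries $o(\sigma)$,
whose empirical distributions, means and second moments tend to $\nu$,
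$0$ and $\theta$, respectively. Multiply these lists by $\sigma$, and
append $j$ copies of each of the numbers
$\pm\sigma\sqrt{(1-\theta)n/(2j)}$, whose modulus is at most
$\sigma^{3/2}$. The resulting lists $\mu$ satisfy \eqref{eq:flexible},
and the empirical distributions of $\mu/\sigma$ still tend to $\nu$. By
\eqref{eq:realize}, so do the empirical spectral distributions of
$Y(G)/\sigma$ for suitable $d$-regular graphs $G$.
\end{proof}

\end{document}
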